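\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{The Critical Intensity of the Random Connection Model to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

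\begin{document}
\maketitle

\begin{abstract}
We expand the critical intensity of the random connection model to all orders as the dimension tends to infinity. The terms are explicit integrals over two-connected graphs, with rational weights. For every $d\ge7$ and every connection function, the truncation error is at most the largest omitted term times a constant that depends only on the order. This extends an expansion of Dickson and Heydenreich, removes its hypotheses, and corrects its four-vertex terms. For the Gilbert disk model we prove the ordering of terms that they conjectured, and a corrected form of their conjectured expansion.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Percolation thresholds are seldom known exactly, but in high dimensions they can be expanded. For bond percolation on $\mathbb Z^d$, Hara and Slade \cite{HS95} proved
\[
p_c=\frac1{2d}+\frac1{(2d)^2}+\frac72\frac1{(2d)^3}+\Oh(d^{-4}),
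\]
and van der Hofstad and Slade \cite{HS05} showed that the series continues to all orders with rational coefficients. In the continuum, Dickson and Heydenreich \cite{DH25} derived an expansion with five correction terms for the random connection model, under two sets of assumptions on the connection function. In their approach each further term needs new upper and lower bounds on lace expansion coefficients. Here we identify all the terms at once, and we show that no assumption is needed.

\subsection{The Model}
A \emph{connection function} is any measurable $\ph\colon\R^d\to[0,1]$ with $\ph(x)=\ph(-x)$ and
\[
0<q:=\int\ph(x)\dd x<\infty .
\]
The \emph{random connection model} (RCM) is the random graph $\xi$ whose vertices form a Poisson process $\eta$ of intensity $\lambda$ on $\R^d$, and in which each pair $x,y$ is joined independently with probability $\ph(x-y)$. The critical intensity $\lambda_c$ is the infimum of those $\lambda$ for which $\xi$ has an infinite component.

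The bound $q\lambda_c\ge1$ is due to Penrose \cite{Pen91}. Meester, Penrose and Sarkar \cite{MPS97} proved that $q\lambda_c\to1$ as $d\to\infty$ for a class of radial functions. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM19} developed the lace expansion on which \cite{DH25} rests. These last results require conditions on $\ph$.

\subsection{Results}
All graphs indexing our terms are finite and simple. A \emph{block} is a $2$-connected graph with at least three vertices, and $\B$ is the set of blocks up to isomorphism.

\begin{definition}
For a connected graph $G$ on $\{0,\dots,s\}$ put $s(G)=s$, $\ell(G)=|E(G)|-s$, and, with $x_0=0$,
\[
I(G):=q^{-s}\int\prod_{ij\in E(G)}\ph(x_i-x_j)\dd x_1\cdots\dd x_s .
\]
For vertices $x,y$ and a finite edge set $F$ let
\[
\mu_{xy}(F):=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\,\one\{x\text{ is connected to }y\text{ by }F'\},
\]
and write $\mu_{xy}(G)=\mu_{xy}(E(G))$. The \emph{weight} of a block is
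\[
w(G):=-\frac1{|\Aut G|}\sum_{x\ne y}\mu_{xy}(G),
\]
where the sum is over ordered pairs of vertices. For a tuple $\bG=(G_1,\dots,G_k)\in\B^k$, $k\ge1$, set
\[
s(\bG):=\sum_i s(G_i),\qquad I(\bG):=\prod_iI(G_i),\qquad w(\bG):=\frac1k\binom{s(\bG)}{k-1}\prod_iw(G_i).
\]
Finally, let $\eps_N:=\sup\{I(\bG)\colon s(\bG)>N\}$.
\end{definition}

The weights are rational and depend on neither $d$ nor $\ph$.

\begin{theorem}\label{thm:main}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] There is a constant $A_N$, depending only on $N$, such that for all $d\ge7$ and all connection functions
\begin{equation}\label{eq:main}
\Big|\,q\lambda_c-1-\sum_{\bG\colon s(\bG)\le N}w(\bG)I(\bG)\Big|\le A_N\,\eps_N .
\end{equation}
\item[(ii)] For every $\varrho>0$ there is $M=M(N,\varrho)$ such that $\eps_M\le\varrho^d\eps_N$ for all $d\ge1$ and all connection functions.
\end{enumerate}
\end{theorem}

\begin{remark}
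We have $\eps_N\le1$, so any exponential precision $\Oh(\varrho^d)$ is reached with finitely many terms, and the same terms serve for every $\ph$. Moreover, \eqref{eq:main} at order $M$ shows that the error at order $N$ equals a finite sum of omitted terms, up to $\Oh(\varrho^d\eps_N)$. No weight vanishes (Section~\ref{sec:higher}), so the bound has the right order unless omitted terms cancel. The full series is never absolutely convergent (Proposition~\ref{prop:div}). \hfill$\diamond$
\end{remark}

\paragraph{Remarks on Graphical Notation.}
We write $C_n$ for the $n$-cycle, $K_4$ for the complete graph on four vertices, and $\Theta_{a,b,c}$ for two vertices joined by three paths of lengths $a,b,c$. If $q=1$ and $\star$ denotes convolution, then
\[
I(C_n)=\ph^{\star n}(0),\qquad I(\Theta_{a,b,c})=\int\ph^{\star a}\,\ph^{\star b}\,\ph^{\star c}.
\]
The number $\mu_{xy}(G)$ is the coefficient of $\prod_ep_e$ in the probability that $x$ and $y$ are connected when each edge $e$ is kept with probability $p_e$. It is therefore multiplicative in series, and multiplicative with a change of sign in parallel. For the Wheatstone bridge, with connection probability $2p^2+2p^3-5p^4+2p^5$, it equals $2$. So $\mu_{xy}=-1$ on a cycle and $\mu_{xy}=-2$ on $K_4$. On a theta graph, $\mu_{xy}=2$ if $x,y$ are interior to different paths, and $\mu_{xy}=1$ otherwise. This gives
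\begin{equation}\label{eq:weights}
w(C_n)=\tfrac{n-1}2,\quad w(\Theta_{1,2,2})=-\tfrac72,\quad w(K_4)=1,\quad w(\Theta_{1,2,3})=-12,\quad w(\Theta_{2,2,2})=-\tfrac{13}6 .
\end{equation}

At the precision of \cite{DH25}, the theorem reads as follows. The implied constants in the next two corollaries are absolute.

\begin{corollary}\label{cor:first}
For all $d\ge7$ and all connection functions,
\begin{equation}\label{eq:first}
q\lambda_c=1+I(C_3)+\tfrac32I(C_4)+2I(C_5)-\tfrac72I(\Theta_{1,2,2})+I(K_4)+2I(C_3)^2+\Oh(\mathcal R),
\end{equation}
where $\mathcal R=I(C_3)I(C_4)+I(C_3)^3+I(C_6)+I(\Theta_{1,2,3})+I(\Theta_{2,2,2})$.
\end{corollary}

The main theorem of \cite{DH25} has $-\frac52$ in place of $-\frac72$, and no $K_4$ term. We explain the difference in Section~\ref{sec:disc}.

\begin{corollary}\label{cor:lead}
For all $d\ge7$ and all connection functions,
\[
q\lambda_c-1=\Big(1+\Oh\big((3/4)^{d/32}\big)\Big)\Big(I(C_3)+\tfrac32I(C_4)\Big).
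\]
Furthermore, $\sup_\ph(q\lambda_c-1)\sim\sqrt{27/(2\pi d)}\,(3/4)^{d/2}$ as $d\to\infty$, and the indicator function of a ball attains this asymptotic value.
\end{corollary}

\subsection{Applications}\label{sec:app}

\subsubsection{The Hyper-Sphere RCM}
This is the Gilbert disk model, $\ph(x)=\one\{|x|<R\}$.

\begin{corollary}\label{cor:sphere}
For the Hyper-Sphere RCM, as $d\to\infty$,
\[
q\lambda_c=1+I(C_3)+\tfrac32I(C_4)-\tfrac72I(\Theta_{1,2,2})+2I(C_3)^2+I(K_4)+2I(C_5)+\Oh\big(d^{-1}(2/3)^d\big).
\]
For fixed $n\ge3$ and $j,k\ge2$,
\begin{align*}
I(C_n)&\sim\Big(\frac{n^n}{(n-1)(n-2)^{n-1}\pi d}\Big)^{1/2}\Big(\frac{n^{n-2}}{(n-1)^{n-1}}\Big)^{d/2},& I(K_4)&\sim\frac{64\sqrt2}{(\pi d)^{3/2}}\,2^{-d/2},\\
I(\Theta_{1,j,k})&\sim\frac{jk}{jk-1}\,I(C_{j+1})I(C_{k+1}),& I(\Theta_{2,2,2})&\asymp\frac1d\Big(\frac{27}{64}\Big)^{d/2}.
\end{align*}
In particular,
\begin{multline*}
I(C_3)\gg I(C_4)\gg I(\Theta_{1,2,2})\sim\tfrac43I(C_3)^2\gg I(K_4)\gg I(C_5)\\
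\gg I(\Theta_{1,2,3})\sim\tfrac65I(C_3)I(C_4)\gg I(\Theta_{2,2,2})\gg I(C_3)^3\gg I(C_6).
\end{multline*}
\end{corollary}

For this model, the error in \cite{DH25} was identified only at the level of $I(C_4)$. The last display proves the ordering conjectured in \cite[Appendix A]{DH25}, together with the ratio $\frac43$ suggested by the numerics there. The expansion conjectured there is false as stated, since both of our corrections exceed its error term.

\subsubsection{The Hyper-Cube RCM}
Let $\ph$ be the indicator function of a centred cube. Then $I(G)=r(G)^d$, where $r(G)$ is the value in one dimension. This is the volume of a rational polytope, so Theorem~\ref{thm:main} expands $q\lambda_c$ to all orders in $d$-th powers of rational numbers.

\begin{corollary}\label{cor:cube}
For the Hyper-Cube RCM, as $d\to\infty$,
\[
q\lambda_c=1+\Big(\frac34\Big)^d+\frac32\Big(\frac23\Big)^d+2\Big(\frac{115}{192}\Big)^d-\frac72\Big(\frac7{12}\Big)^d+2\Big(\frac9{16}\Big)^d+\Oh\Big(\Big(\frac{11}{20}\Big)^d\Big).
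\]
\end{corollary}

\subsubsection{The Gaussian RCM}
Let $\ph(x)=\exp(-|x|^2/2\sigma^2)$, and let $\mathsf t(G)$ be the number of spanning trees of $G$. Here the expansion is a Dirichlet series in $d/2$.

\begin{corollary}\label{cor:gauss}
For $m\ge2$ let $a_m$ be the finite sum of $w(\bG)$ over all tuples with $\prod_i\mathsf t(G_i)=m$. For the Gaussian RCM and every fixed $M$, as $d\to\infty$,
\[
q\lambda_c=1+\sum_{m=3}^Ma_m\,m^{-d/2}+\Oh\big((M+1)^{-d/2}\big).
\]
The first coefficients are
$(a_3,\dots,a_{12})=\big(1,\ \tfrac32,\ 2,\ \tfrac52,\ 3,\ 0,\ 6,\ \tfrac92,\ -7,\ \tfrac{65}6\big)$.
\end{corollary}

The values $a_3,a_4,a_5$ were found in \cite{DH25}.

\subsection{Discussion}\label{sec:disc}
Our quotations from \cite{DH25} refer to the arXiv version. The difference between their theorem and \eqref{eq:first} can be traced to their lower bound on the first lace expansion coefficient. Their event $\mathcal G_2$ asks for a two-step connection $u\sim v\sim x$ in which $x$ is thinned out by the origin, and it is treated as a subset of their event $E(u,x;\C_0,\xi_1)$. However, $E$ fails when $v$ is pivotal and is thinned out as well. For $q=1$, excluding this case adds, to leading order,
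\[
-\int\ph(u)\ph(u-v)\ph(v-x)\ph(x)\ph(v)\big(1-\ph(u-x)\big)\dd u\dd v\dd x=-I(\Theta_{1,2,2})+I(K_4),
\]
which is exactly the difference. Their corollaries for the hyper-sphere, Gaussian and Cauchy models stop before this order and are not affected. Remark~\ref{rem:check} tests our coefficients on an exactly solvable case.

Formally, the series comes from the density expansion of the direct-connectedness function. That expansion is due to Coniglio, De Angelis and Forlani \cite{CDF77}, and Torquato \cite{Tor12} used its first terms to estimate thresholds. The numbers $\mu_{xy}$ are the classical $d$-weights of percolation theory \cite{Ess71}. Last and Ziesche \cite{LZ17} proved convergence at small intensity, and Jansen, Kolesnikov and Matzke \cite{JKM20} proved it for a resummed version on a subcritical interval. We need an estimate that holds up to $\lambda_c$, and we obtain one by bounding the truncation error in each configuration.

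We do not use the lace expansion. We control the two-point function by a finite-difference upper bound and a differential lower bound of Aizenman--Newman type \cite{AN84}, and we pass from one scale to the next by treating the normalised two-point function as a random walk step. Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} developed this scheme for finite-range lattice models with symmetric, regular kernels. Our addition is that in $\R^d$ the sharp Young inequality supplies the anti-concentration of the walk, whatever its step distribution. As a by-product, \emph{every} connection function satisfies the triangle condition once $d$ exceeds an absolute constant (Proposition~\ref{prop:conv} and Lemma~\ref{lem:diag}(b)).

We do not know whether \eqref{eq:main} holds for $d=5,6$, or whether some resummation of the series gives $\lambda_c$ exactly. Corollary~\ref{cor:lead} shows that the ball maximises $q\lambda_c$ only in an asymptotic sense; see \cite{TJ13} for the dependence of the threshold on shape. We do not treat marked models.

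\section{Preliminaries}
Rescaling space changes neither $q\lambda_c$ nor $I(G)$, so from now on $q=1$. We write $\xi^{x_1,\dots,x_m}$ for the RCM with the points $x_i$ added, and $\C$ for the cluster of $0$ in $\xi^0$. Let
\[
\tau_\lambda(x):=\Pp_\lambda\big(0\leftrightarrow x\text{ in }\xi^{0,x}\big),\qquad S_\lambda:=\int\tau_\lambda,\qquad \chi_\lambda:=\E_\lambda|\C|=1+\lambda S_\lambda .
\]
Then $\tau_0=\ph$ and $S_0=1$. For every connection function, $\lambda_c=\sup\{\lambda\colon\chi_\lambda<\infty\}$. This is the one-mark case of the sharpness result of Caicedo and Dickson \cite{CD23}; the radial non-increasing case is due to Meester \cite{Mee95}. We also use the following standard tools, for which see \cite[Sections 2 and 3]{HHLM19}.

\paragraph{Mecke's Equation.} For measurable $f\ge0$, with the sum taken over tuples of distinct points of $\eta$,
\[
\E_\lambda\sum_{x_1,\dots,x_m}f(\xi,x_1,\dots,x_m)=\lambda^m\int\E_\lambda f(\xi^{x_1,\dots,x_m},x_1,\dots,x_m)\dd x_1\cdots\dd x_m .
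\]

\paragraph{BK Inequality.} Let $\{a_i,b_i\}$ be finitely many distinct pairs of added points. The probability that there are paths from $a_i$ to $b_i$ whose interiors lie in $\eta$ and are pairwise disjoint is at most $\prod_i\tau_\lambda(a_i-b_i)$. This follows from \cite[Theorem 2.1]{HHLM19} by treating edges to added points as marks and exhausting $\R^d$ by boxes.

\paragraph{Stopping Set Property.} Let $\lambda<\lambda_c$ and $\ph_\C(z):=1-\prod_{v\in\C}(1-\ph(z-v))$. Given $\C$, the graph $\xi^0$ with $\C$ deleted is an RCM on a Poisson process of intensity $\lambda(1-\ph_\C(z))\dd z$.

\paragraph{Sharp Young Inequality.} If $1<p_i<\infty$ and $\sum_{i=1}^k1/p_i=k-1$, then \cite{Bec75,BL76}
\[
\|f_1\star\dots\star f_k\|_\infty\le\prod_{i=1}^k\Big(\frac{p_i^{1/p_i}}{(p_i')^{1/p_i'}}\Big)^{d/2}\|f_i\|_{p_i},\qquad \frac1{p_i}+\frac1{p_i'}=1 .
\]

The first estimate in the next lemma is due to Bobkov and Chistyakov \cite{BC14}.

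\begin{lemma}\label{lem:young}
Let $f$ be a bounded probability density on $\R^d$. For $k\ge2$,
\begin{equation}\label{eq:young1}
\|f^{\star k}\|_\infty\le\gamma_k^{d/2}\|f\|_\infty,\qquad\gamma_k:=\frac{k^{k-2}}{(k-1)^{k-1}}\le\frac ek .
\end{equation}
If $f$ is symmetric, $p\ge2$ is even and $n\ge p$, then
\begin{equation}\label{eq:young2}
\|f^{\star n}\|_\infty\le\min\big\{1,(2ep/n)^{d/2}\big\}\,f^{\star p}(0).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:young1}, take $p_i=k/(k-1)$ and use $\|f\|_{k/(k-1)}^k\le\|f\|_\infty$. For \eqref{eq:young2}, the Cauchy--Schwarz inequality gives $\|f^{\star p}\|_\infty=f^{\star p}(0)$, and convolving with $f$ does not increase the supremum. If $n\ge2p$, apply \eqref{eq:young1} to $f^{\star p}$ with $k=\lfloor n/p\rfloor\ge n/2p$.
\end{proof}

Let $M_r:=I(K_{2,r})=\int(\ph^{\star2})^r$. Thus $M_2=I(C_4)$ and $M_3=I(\Theta_{2,2,2})$.

\begin{lemma}\label{lem:diag}
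Let $G$ be a connected graph and $r\ge2$.
\begin{enumerate}
\item[(a)] If $H$ is a connected subgraph of $G$, then $I(G)\le I(H)\le1$.
\item[(b)] $I(C_n)\le\gamma_n^{d/2}$. In particular, $I(C_4)\le(16/27)^{d/2}$, and every block has $I(G)\le(3/4)^{d/2}$.
\item[(c)] If $G$ contains a subdivision of $K_{2,r}$, then $I(G)\le M_r$.
\item[(d)] $M_2^{r-1}\le M_r$ and $M_{r+1}\le(16/27)^{d/(8r)}M_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $H$ to a spanning subgraph of $G$ by attaching trees. Bound the other edges by $1$ and integrate out the trees.

(b) Use \eqref{eq:young1} and (a), noting that $\gamma_n\le\gamma_3=3/4$.

(c) Use (a), H\"older's inequality, and $\|\ph^{\star k}\|_r\le\|\ph^{\star2}\|_r$ for $k\ge2$.

(d) The function $f=\ph^{\star2}$ is a probability density with $f\le1$, and the first bound is Jensen's inequality. For the second, consider the symmetric probability density $u=f^r/M_r$, which has $\|u\|_\infty\le1/M_r$. Since $\|\ph\|_2\le1$, any symmetric probability density $g$ satisfies
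\[
\langle f,g\rangle^2=\langle\ph,g\star\ph\rangle^2\le\|g\star\ph\|_2^2=\langle f,g^{\star2}\rangle .
\]
Using this twice, and then H\"older's inequality and \eqref{eq:young1}, we get
\[
(M_{r+1}/M_r)^4=\langle f,u\rangle^4\le\langle f,u^{\star4}\rangle\le M_r^{1/r}\,\|u^{\star4}\|_\infty^{1/r}\le\gamma_4^{d/(2r)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:diff}
For all $\lambda,h\ge0$,
\begin{equation}\label{eq:sprinkle}
\tau_{\lambda+h}\le\sum_{n\ge1}h^{n-1}\tau_\lambda^{\star n}.
\end{equation}
On $[0,\lambda_c)$ the function $S_\lambda$ is locally absolutely continuous, and
\begin{align}
\tau_\lambda^{\star j}&\le\ph^{\star j}+j\int_0^\lambda\tau_t^{\star(j+1)}\dd t\qquad(j\ge1),\label{eq:upper}\\
\frac{\mathrm d}{\mathrm d\lambda}S_\lambda&\ge S_\lambda^2-\chi_\lambda^2\,\tau_\lambda^{\star3}(0)\qquad\text{for almost every }\lambda.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
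Add to $\eta$ an independent Poisson process of intensity $h$. A path that visits $n-1$ of the new points is cut by them into $n$ paths with disjoint interiors in $\eta$. Mecke's equation and the BK inequality give \eqref{eq:sprinkle}.

Say that $u$ is pivotal for $y$ if $0\leftrightarrow y$ in $\xi^{0,u,y}$ but not in $\xi^{0,y}$. By the BK inequality this has probability at most $\tau_\lambda(u)\tau_\lambda(y-u)$, also when paths are confined to a box. Apply the Margulis--Russo formula \cite[Section 2]{HHLM19} in a box, and let the box grow. For $\lambda<\lambda_c$, dominated convergence gives
\[
\tau_\lambda=\ph+\int_0^\lambda\pi_t\dd t,\qquad\pi_t(y):=\int\Pp_t(u\text{ is pivotal for }y)\dd u\le\tau_t^{\star2}(y).
\]
The product rule now gives \eqref{eq:upper}. It remains to bound $\int\pi_\lambda$ from below. We drop the subscript $\lambda$.

The point $u$ is pivotal for $y$ exactly when $u$ has a neighbour in $\C$, the point $y$ has none, and $u\leftrightarrow y$ avoiding $\C$. Given $\C$ these events are independent, so
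\[
\Pp(u\text{ is pivotal for }y)=\E\big[\ph_\C(u)\,(1-\ph_\C(y))\,\tau^\C(u,y)\big].
\]
Here, by the stopping set property, $\tau^\C(u,y)$ is the connection probability in an independent RCM from which each Poisson point $z$ has been deleted with probability $\ph_\C(z)$. If the deletion destroys the connection, then some deleted point had disjoint paths to $u$ and $y$. Hence
\[
(1-\ph_\C(y))\tau^\C(u,y)\ge\tau(u-y)-\ph_\C(y)\tau(u-y)-\lambda\int\tau(u-z)\ph_\C(z)\tau(z-y)\dd z .
\]
Integrating over $y$ and $u$, and using $\E\ph_\C(u)=\tau(u)$, we obtain
\[
\int\pi\ge S^2-\chi\iint\tau(u-z)\,\E\big[\ph_\C(u)\ph_\C(z)\big]\dd u\dd z .
\]
The expectation is the probability that two added points $u,z$ both have neighbours in $\C$. In that case some $v\in\C$, possibly $v=0$, has disjoint paths to $0$, $u$ and $z$. So the expectation is at most
\[
\tau(u)\tau(z)+\lambda\int\tau(v)\tau(u-v)\tau(z-v)\dd v .
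\]
The double integral is therefore at most $\chi\,\tau^{\star3}(0)$, which proves \eqref{eq:lower}.
\end{proof}

By \eqref{eq:sprinkle}, $S_{\lambda+h}<\infty$ whenever $hS_\lambda<1$. Hence
\begin{equation}\label{eq:blowup}
\lambda_c\ge\lambda+1/S_\lambda\qquad(0\le\lambda<\lambda_c).
\end{equation}
In particular $\lambda_c\ge1$, and if $\lambda_c<\infty$ then $\chi_\lambda\to\infty$ as $\lambda\uparrow\lambda_c$.

\section{Expansion of the Susceptibility}
The proof of Theorem~\ref{thm:main}(i) rests on two propositions. The first controls the two-point function at criticality.

\begin{prop}\label{prop:conv}
For every even $p\ge4$ there are $\delta_p\in(0,1]$ and $A<\infty$, depending only on $p$, with the following property. If $d\ge7$ and $I(C_4)\le\delta_p$, then $\lambda_c\le2$, and for all $\lambda\le\lambda_c$
\[
\|\tau_\lambda^{\star3}\|_\infty\le A\sqrt{I(C_4)},\qquad\|\ph^{\star p}\star\tau_\lambda^{\star j}\|_\infty\le A\,I(C_p)\quad(j=1,2).
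\]
\end{prop}

The second is a truncated Ornstein--Zernike equation, valid in every dimension. Define
\[
\Phi_N(\lambda):=\sum_{G\in\B\colon s(G)\le N}w(G)I(G)\lambda^{s(G)}.
\]

\begin{prop}\label{prop:trunc}
Let $N\ge1$ and let $p\ge N+2$ be even. There is $A<\infty$, depending only on $N$ and $p$, such that for all $d\ge1$ and all $\lambda<\lambda_c$ with $\lambda\le2$,
\[
\Big|1-\frac1{\chi_\lambda}-\lambda+\Phi_N(\lambda)\Big|\le A\lambda^{N+1}\Big(\eps_N+\|\ph^{\star p}\star\tau_\lambda\|_\infty+\|\ph^{\star p}\star\tau_\lambda^{\star2}\|_\infty\Big).
\]
\end{prop}

We prove these in Sections~\ref{sec:conv} and~\ref{sec:trunc}, after deducing the expansion from them. Theorem~\ref{thm:main}(ii) and Corollaries~\ref{cor:first} and~\ref{cor:lead} are proved in Section~\ref{sec:higher}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $p$ be the least even number with $p\ge N+2$. All constants below depend only on $N$.

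We first note that $\lambda_c$ is bounded. The connection function $\delta_4\ph$ has integral $\delta_4$, and its value of $I(C_4)$ is at most $\delta_4$. By monotonicity in $\ph$ and Proposition~\ref{prop:conv},
\[
\lambda_c(\ph)\le\lambda_c(\delta_4\ph)\le2/\delta_4 .
\]
So the left-hand side of \eqref{eq:main} is bounded by a constant. If $I(C_4)>\delta_p$, then $\eps_N\ge M_{N+1}\ge\delta_p^N$ by Lemma~\ref{lem:diag}(d), and \eqref{eq:main} follows.

Now let $I(C_4)\le\delta_p$. Since $s(C_p)>N$, we have $I(C_p)\le\eps_N$. Combine the two propositions and let $\lambda\uparrow\lambda_c$. By \eqref{eq:blowup},
\begin{equation}\label{eq:implicit}
\lambda_c=1+\Phi_N(\lambda_c)+\Oh(\eps_N).
\end{equation}
Put $\lambda_0=1$ and $\lambda_{j+1}=1+\Phi_N(\lambda_j)$. The numbers $\lambda_0,\dots,\lambda_N,\lambda_c$ lie in a bounded interval, on which $\Phi_N$ has Lipschitz constant $\Oh(\eps_1)$. Hence $|\lambda_c-\lambda_N|=\Oh(\eps_1^N+\eps_N)$. A tuple of $N$ blocks has $s\ge2N$, so $\eps_1^N\le\eps_N$.

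Finally, regard the $I(G)$ with $s(G)\le N$ as indeterminates. Up to total degree $N$, the polynomial $\lambda_N$ agrees with the formal power series $1+u$ that solves $u=\Phi_N(1+u)$. By Lagrange inversion, the part of $u$ of degree $k$ is
\[
\frac1k\,[x^{k-1}]\,\Phi_N(1+x)^k=\sum w(\bG)I(\bG),
\]
where the sum is over $k$-tuples of blocks with $s(G_i)\le N$. So the monomials of $\lambda_N-1$ with $s\le N$ form the sum in \eqref{eq:main}. There are boundedly many other monomials, and each is $\Oh(\eps_N)$.
\end{proof}

\subsection{Bounds on Convolutions of the Two-Point Function}\label{sec:conv}
In this subsection we prove Proposition~\ref{prop:conv}. Choose $L=L(p)\ge2$ such that, for $m=4$ and for $m=p$,
\begin{equation}\label{eq:L}
\sum_{n\ge m}\binom{n-1}{m-1}\Big(\frac{2em}n\Big)^{7/2}\Big(1-\frac1{2L}\Big)^{n-m}\le L^{m-13/4}.
\end{equation}
This is possible because the left-hand side is $\Oh(L^{m-7/2})$ as $L\to\infty$. Put $\kappa=1/(18L)$, and choose $\delta_p\in(0,1]$ so that
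\begin{equation}\label{eq:delta}
\sqrt{\delta_p}+24L^{3/4}\delta_p\le\kappa/2 .
\end{equation}

Let $T_\lambda:=\|\tau_\lambda^{\star3}\|_\infty$. This is non-decreasing in $\lambda$. It is continuous on $[0,\lambda_c)$, since $\tau\le1$ gives $T_{\lambda'}-T_\lambda\le3S_{\lambda'}(S_{\lambda'}-S_\lambda)$ for $\lambda\le\lambda'$. Also $T_0\le\|\ph\|_2\|\ph^{\star2}\|_2\le\sqrt{I(C_4)}<\kappa$. Define
\[
\lambda_*:=\sup\big\{\lambda<\min(\lambda_c,2)\colon T_\lambda\le\kappa\big\}>0 .
\]

\paragraph{Growth of the Susceptibility.}
On $[0,\lambda_*)$ we have $\chi_\lambda\le3S_\lambda$, so \eqref{eq:lower} gives $S_\lambda'\ge(1-\frac1{2L})S_\lambda^2$ almost everywhere. Therefore
\begin{equation}\label{eq:time}
\lambda'-\lambda\le\Big(1-\frac1{2L}\Big)^{-1}\Big(\frac1{S_\lambda}-\frac1{S_{\lambda'}}\Big)\qquad(0\le\lambda\le\lambda'<\lambda_*),
\end{equation}
and in particular $\lambda_*\le4/3$. Moreover, if $\lambda<\lambda_*$ and $|a-1|\ge\frac14$, then
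\begin{equation}\label{eq:int}
\int_0^\lambda S_t^a\dd t\le2\int_1^{S_\lambda}x^{a-2}\dd x\le8\,S_\lambda^{(a-1)_+}.
\end{equation}

\paragraph{Passing Between Scales.}
Let $m\in\{4,p\}$, and let $\lambda\le\lambda'<\lambda_*$ satisfy $S_{\lambda'}\le LS_\lambda$. By \eqref{eq:time},
\[
r:=(\lambda'-\lambda)S_\lambda\le\frac{1-1/L}{1-1/(2L)}\le1-\frac1{2L}.
\]
With the probability density $f=\tau_\lambda/S_\lambda$, inequality \eqref{eq:sprinkle} reads $\tau_{\lambda'}\le S_\lambda\sum_{n\ge1}r^{n-1}f^{\star n}$. Since $d\ge7$, we have $\min\{1,x^{d/2}\}\le x^{7/2}$ for all $x>0$. So \eqref{eq:young2} and \eqref{eq:L} give
\[
\tau_{\lambda'}^{\star m}(0)\le S_\lambda^m\sum_{n\ge m}\binom{n-1}{m-1}r^{n-m}f^{\star n}(0)\le L^{m-13/4}\,\tau_\lambda^{\star m}(0).
\]
As $S$ is continuous, any $\lambda<\lambda_*$ is reached from $0$ in $\lceil\log_LS_\lambda\rceil$ such steps. Hence
\begin{equation}\label{eq:scale}
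\|\tau_\lambda^{\star m}\|_\infty=\tau_\lambda^{\star m}(0)\le(LS_\lambda)^{m-13/4}\,I(C_m)\qquad(\lambda<\lambda_*).
\end{equation}

\paragraph{Bound on the Triangle.}
Use \eqref{eq:upper} with $j=3$, \eqref{eq:scale} with $m=4$, and \eqref{eq:int} with $a=\frac34$. For $\lambda<\lambda_*$ this gives
\[
T_\lambda\le\sqrt{I(C_4)}+24L^{3/4}I(C_4),
\]
which is at most $\kappa/2$ by \eqref{eq:delta}. Since $\lambda_*<2$, continuity of $T$ rules out $\lambda_*<\lambda_c$. Thus $\lambda_c=\lambda_*\le4/3$, and the first bound of the proposition holds for $\lambda<\lambda_c$.

\paragraph{Bound on Long Loops.}
Let $U_j(\lambda):=\|\ph^{\star p}\star\tau_\lambda^{\star j}\|_\infty$. We claim that, with $A$ depending only on $p$,
\[
U_j(\lambda)\le A\,S_\lambda^{(j-13/4)_+}\,I(C_p)\qquad(1\le j\le p,\ \lambda<\lambda_c).
\]
For $j=p$ this follows from \eqref{eq:scale}, because $U_p\le\|\tau_\lambda^{\star p}\|_\infty$. By \eqref{eq:upper} and \eqref{eq:young2},
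\[
U_j(\lambda)\le I(C_p)+j\int_0^\lambda U_{j+1}(t)\dd t .
\]
The claim follows by downward induction on $j$, using \eqref{eq:int} with $a\in\{0,\frac34,\frac74,\dots\}$. For $j=1,2$ it is the second bound of the proposition.

A connection uses only finitely many points, so $\tau_\lambda\uparrow\tau_{\lambda_c}$ as $\lambda\uparrow\lambda_c$. Both bounds extend to $\lambda_c$ by monotone convergence. \qed

\subsection{Bounds on the Truncation Error}\label{sec:trunc}
In this subsection we prove Proposition~\ref{prop:trunc}. Let $\Gamma$ be the component of $0$ in $\xi^0$, which is almost surely a finite graph.

A \emph{start} is a subgraph of $\Gamma$, not necessarily induced, that contains $0$ and is either a single edge or a block. It is \emph{small} if it has at most $N+1$ vertices. For a subgraph $H$ and $u\in V(H)$, let $\C_H(u)$ be the set of vertices connected to $u$, including $u$, after $V(H)\setminus\{u\}$ is deleted from $\Gamma$.

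\begin{lemma}\label{lem:identity}
For every vertex $y\ne0$ of $\Gamma$,
\begin{equation}\label{eq:identity}
\sum_{H\text{ start}}\ \sum_{u\in V(H)\setminus\{0\}}\mu_{0u}(H)\,\one\{y\in\C_H(u)\}=1 .
\end{equation}
Moreover, there is a start $B(y)$ that contains every $H$ for which one of these indicators is non-zero.
\end{lemma}

\begin{proof}
By M\"obius inversion, for any finite edge set $E$,
\begin{equation}\label{eq:mobius}
\sum_{F\subseteq E}\mu_{xy}(F)=\one\{x\text{ is connected to }y\text{ by }E\}.
\end{equation}
If an edge of $F$ lies on no path from $0$ to $y$ in $F$, then it does not affect the connection, and $\mu_{0y}(F)=0$. So if $\mu_{0y}(F)\ne0$, then $F$ is a non-empty union of such paths. It is therefore a chain of edges and blocks leading from $0$ to $y$. Let $H$ be the first link of the chain, let $u$ be the vertex at which the chain leaves $H$ (or $u=y$ if there is only one link), and let $F'=F\setminus E(H)$. Then $H$ is a start, $u\ne0$, and neither $y$ nor any edge of $F'$ meets $V(H)\setminus\{u\}$.

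Conversely, let $(H,u,F')$ have these properties, and put $F=E(H)\cup F'$. Every path from $0$ to $y$ in $F$ passes through $u$, so
\[
\mu_{0y}(F)=\mu_{0u}(H)\,\mu_{uy}(F').
\]
If this is non-zero, then $F$ determines the triple: $H$ is the first link of $F$, and $u$ is the last vertex of $H$ on any path to $y$. Now take $E=E(\Gamma)$ and $x=0$ in \eqref{eq:mobius}, and sum over $F'$ first, using \eqref{eq:mobius} again. This gives \eqref{eq:identity}.

The first edges of two paths from $0$ to $y$ either coincide or lie on a common cycle. So all these edges belong to one maximal start $B(y)$. If $y\in\C_H(u)$ and $u\ne0$, then $H$ contains one of them, and hence $H\subseteq B(y)$.
\end{proof}

For a vertex $y\ne0$ of $\Gamma$, define the truncation error
\[
X(y):=1-\sum_{H\text{ small start}}\ \sum_{u\in V(H)\setminus\{0\}}\mu_{0u}(H)\,\one\{y\in\C_H(u)\}.
\]
A \emph{witness} for $y$ is a quadruple $(H',a,b,z)$ with the following properties. The graph $H'$ is a small start. There is a path $P$ in $\Gamma$ that meets $H'$ exactly in its distinct ends $a,b$, such that $W=H'\cup P$ has more than $N+1$ vertices. Finally, $z\in V(W)$ and $y\in\C_W(z)$. Note that such a $W$ is a block.

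\begin{lemma}\label{lem:witness}
$|X(y)|$ is at most the number of witnesses for $y$, times a constant that depends only on $N$.
\end{lemma}

\begin{proof}
If $B(y)$ is small, then $X(y)=0$ by Lemma~\ref{lem:identity}. Otherwise $B(y)$ is a block. Let $(H,u)$ be a pair whose indicator in $X(y)$ is non-zero. Among the small starts $H'$ with $H\subseteq H'\subseteq B(y)$, choose one with the most vertices. Some vertex of $B(y)$ lies outside $H'$. By Menger's theorem, it lies on a path $P$ in $B(y)$ that meets $H'$ exactly in its distinct ends $a,b$. The block $W=H'\cup P$ is not small, by the choice of $H'$. Let $z$ be the last vertex of $W$ on a path from $0$ to $y$. Then $(H',a,b,z)$ is a witness.

Thus every contributing $H$ is a subgraph of the first entry of some witness. A given $H'$ contains boundedly many pairs $(H,u)$, and $|\mu_{0u}(H)|\le2^{|E(H)|}$. The first edge of any path from $0$ to $y$ gives a pair with non-zero indicator. So there is at least one witness, which accounts for the term $1$ in $X(y)$.
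\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
Let $G$ be a connected graph with vertices $x$ and $v$. Summing over the embeddings $\iota$ of $G$ into $\Gamma$ with $\iota(x)=0$, Mecke's equation gives
\begin{equation}\label{eq:mecke}
\E_\lambda\sum_\iota\big|\C_{\iota(G)}(\iota(v))\big|=\lambda^{s(G)}I(G)\,\chi_\lambda .
\end{equation}
Indeed, once the other added points are deleted, the cluster of $\iota(v)$ is distributed like a translate of $\C$, and it is independent of the edges between the added points.

Each copy of $G$ is the image of $|\Aut G|$ embeddings. So \eqref{eq:mecke} and the definition of $w$ yield
\begin{equation}\label{eq:mean}
\E_\lambda\sum_{y\ne0}X(y)=\chi_\lambda-1-\chi_\lambda\big(\lambda-\Phi_N(\lambda)\big),
\end{equation}
where the term $\lambda$ comes from the single edges. By Lemma~\ref{lem:witness}, it remains to bound the expected number of pairs consisting of a vertex $y$ and a witness for $y$. Below, $A$ depends only on $N$ and $p$.

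\emph{Short paths.} Suppose that $P$ can be chosen with at most $2p$ edges. Then $W$ is a block with $N<s(W)\le N+2p$, and each $W$ arises from boundedly many triples $(H',a,b)$. By \eqref{eq:mecke} and $\lambda\le2$, these witnesses contribute at most $A\lambda^{N+1}\eps_N\chi_\lambda$.

\emph{Long paths.} Suppose that $P$ has more than $2p$ edges. After exchanging $a$ and $b$ if necessary, $P$ begins with $a,v_1,\dots,v_p$, where no $v_i$ equals $z$ or $b$. Apply Mecke's equation to the vertices of $H'$, to $v_1,\dots,v_p$, and to $z$ and $y$ when these are further points. The configuration must contain:
\begin{itemize}
\item the edges of $H'$ and the edges $av_1,v_1v_2,\dots,v_{p-1}v_p$;
\item a path from $v_p$ to $b$ if $z\in V(H')$, and otherwise paths from $v_p$ to $z$ and from $z$ to $b$;
\item a path from $z$ to $y$, unless $y=z$.
\end{itemize}
The interiors of these paths are disjoint and avoid the added points. Their pairs of endpoints are distinct from each other and from the listed edges. So the BK inequality applies.

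The sum over $y$ gives a factor $1+\lambda S_\lambda=\chi_\lambda$. The integral over the $v_i$, and over $z$ if $z\notin V(H')$, gives
\[
\lambda^p\,\ph^{\star p}\star\tau_\lambda(a-b)\qquad\text{or}\qquad\lambda^{p+1}\,\ph^{\star p}\star\tau_\lambda^{\star2}(a-b).
\]
We bound this by its supremum, and the remaining integral is $\lambda^{s(H')}I(H')\le2^N$. There are boundedly many choices for the isomorphism type of $H'$ with its marked vertices. These witnesses therefore contribute at most
\[
A\lambda^{N+1}\chi_\lambda\big(\|\ph^{\star p}\star\tau_\lambda\|_\infty+\|\ph^{\star p}\star\tau_\lambda^{\star2}\|_\infty\big).
\]
Dividing \eqref{eq:mean} by $\chi_\lambda$ completes the proof.
\end{proof}

\begin{remark}\label{rem:check}
Proposition~\ref{prop:trunc} shows that the weights can be tested at small $\lambda$ in any dimension. For $d=1$ and $\ph=\one_{[-1/2,1/2]}$, the gaps between points are independent, and $\chi_\lambda=2e^{\lambda/2}-1$. Hence
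\[
1-1/\chi_\lambda=\lambda-\tfrac34\lambda^2+\tfrac{13}{24}\lambda^3+\Oh(\lambda^4).
\]
Here $I(C_3)=\frac34$, $I(C_4)=\frac23$, $I(\Theta_{1,2,2})=\frac7{12}$ and $I(K_4)=\frac12$. The coefficient of $\lambda^3$ in $\Phi_3$ is $\frac32\cdot\frac23-\frac72\cdot\frac7{12}+\frac12=-\frac{13}{24}$, as required. The coefficients in \cite{DH25} would give $-\frac{11}{24}$. \hfill$\diamond$
\end{remark}

\subsection{Bounds on the Higher Diagrams}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix an even $p\ge N+2$, so that $I(C_p)\le\eps_N$ and $M_{N+1}\le\eps_N$. By \eqref{eq:young2}, Lemma~\ref{lem:diag}(d) and the divergence of $\sum1/r$, there is $n=n(N,\varrho)$ such that
\[
M_n\le\varrho^d\eps_N\qquad\text{and}\qquad I(C_{n'})\le\varrho^d\eps_N\quad\text{for all }n'\ge n.
\]
There is $n_0$ such that every $2$-connected graph with at least $n_0$ vertices contains a subdivision of $C_n$ or of $K_{2,n}$ \cite[Proposition 9.4.2]{Die17}. By Lemma~\ref{lem:diag}(a) and (c), each such block has $I(G)\le\varrho^d\eps_N$.

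Choose $j\ge1$ with $(3/4)^{j/2}\le\varrho$, and put $M=n_0(N+j)$. A tuple with $s(\bG)>M$ either contains a block with at least $n_0$ vertices, or has at least $N+j$ entries. In the second case, the first $N$ entries contribute at most $\eps_N$, and the others contribute at most $(3/4)^{jd/2}$ by Lemma~\ref{lem:diag}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
Take $N=4$. By \eqref{eq:weights}, it suffices to show that $I(\bG)\le\mathcal R$ for every tuple not displayed in \eqref{eq:first}.

Let $G$ be a block and $C$ a longest cycle in $G$. A vertex outside $C$ lies on a path that meets $C$ exactly in its two ends. These ends are not adjacent on $C$, by maximality. So if such a vertex exists, then $|C|\ge4$ and $G$ contains a subdivision of $K_{2,3}$, whence $I(G)\le I(\Theta_{2,2,2})$. If $|C|\ge6$, then $I(G)\le I(C_6)$ by \eqref{eq:young2}. If $|C|=5$ and $C$ has a chord, then $I(G)\le I(\Theta_{1,2,3})$. The only remaining blocks are $C_3$, $C_4$, $\Theta_{1,2,2}$, $K_4$ and $C_5$.

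The same argument shows that every block other than $C_3$ has $|C|\ge4$, and so $I(G)\le I(C_4)$. Hence a tuple with $k\ge2$, other than $(C_3,C_3)$, is bounded by $I(C_3)^3$, by $I(C_3)I(C_4)$, or by $I(C_4)^2\le I(\Theta_{2,2,2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lead}]
Write $a=I(C_3)$ and $b=I(C_4)$. Fourier inversion, H\"older's inequality and \eqref{eq:young1} for $f=\ph^{\star4}$, $k=3$, give
\[
\max\{I(C_5),I(C_6)\}\le\int|\widehat\ph(k)|^5\frac{\mathrm dk}{(2\pi)^d}\le b^{7/8}I(C_{12})^{1/8}\le(3/4)^{d/16}\,b .
\]
By Lemma~\ref{lem:diag}, we have $I(\Theta_{1,2,3})\le I(C_5)$ and $M_3\le(3/4)^{d/16}b$, and the products in \eqref{eq:first} are at most $(3/4)^{d/2}a$. By the Cauchy--Schwarz inequality,
\[
I(K_4)\le I(\Theta_{1,2,2})\le\sqrt{aM_3}\le(3/4)^{d/32}\sqrt{ab}.
\]
Inserting these bounds into \eqref{eq:first} proves the first claim.

For the second, Riesz's rearrangement inequality \cite[Theorem 3.7]{LL01} shows that $a$ does not decrease when $\ph$ is replaced by its symmetric decreasing rearrangement. Convolutions of symmetric decreasing functions are symmetric decreasing, $0\le\ph\le1$, and $\int\ph=1$. So $a$ also does not decrease when we then replace the three factors, one at a time, by the indicator of the centred ball of volume $1$. Thus the ball maximises $a$. Its value is given in Corollary~\ref{cor:sphere}, and $b\le(16/27)^{d/2}$ is negligible in comparison.
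\end{proof}

It remains to discuss the size of the weights. Crapo's invariant of a matroid with ground set $E$ and rank function $\operatorname{rk}$ is $\beta=(-1)^{\operatorname{rk}E}\sum_{F\subseteq E}(-1)^{|F|}\operatorname{rk}F$. It is a positive integer for every connected matroid with at least two elements \cite{Cra67}. Add to a block $G$ a new edge $e$ between $x$ and $y$. Then $F$ connects $x$ to $y$ exactly when $\operatorname{rk}(F\cup\{e\})=\operatorname{rk}F$, so $\mu_{xy}(G)=(-1)^{\ell(G)}\beta(G+e)$. Consequently,
\begin{equation}\label{eq:sign}
(-1)^{\ell(G)-1}w(G)\ge1/|\Aut G|\qquad(G\in\B).
\end{equation}

\begin{prop}\label{prop:div}
For every $d$ and every connection function, $\sum_{G\in\B}|w(G)|I(G)=\infty$.
\end{prop}

\begin{proof}
Let $n\ge2$. For each of the $(2n-1)!!$ perfect matchings $\sigma$ of the vertices of $C_{2n}$, add the matching edges to the cycle and subdivide every edge once. This gives a block $G_\sigma$ with $5n$ vertices. The function $\ph^{\star2}$ is continuous and positive at $0$. Confining the vertices of degree three to a small ball therefore gives $I(G_\sigma)\ge c^n$, with $c=c(\ph)>0$.

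Fix one of these graphs, $G$. A pair consisting of $\sigma$ and an isomorphism $G_\sigma\to G$ is determined by the image of the subdivided cycle, which is a walk of length $4n$ in $G$. Hence $\#\{\sigma\colon G_\sigma\cong G\}\cdot|\Aut G|\le5n\,3^{4n}$. By \eqref{eq:sign}, the blocks with $5n$ vertices contribute at least $(2n-1)!!\,c^n/(5n\,3^{4n})$, which tends to infinity.
\end{proof}

\appendix
\section{Calculations for Specific Models}

\subsection{Hyper-Sphere Calculations}
The asymptotics of $I(C_3)$ and $I(C_4)$ are known from the theory of hard spheres \cite{LB82}, and the dominance of ring diagrams there was studied by Frisch and Percus \cite{FP99}. The following lemma covers all the diagrams that we need.

Give the edges of a block $G$ conductances $t_e>0$. Let $Z$ be the Gaussian vector indexed by the vertices, with $Z_0=0$ and density proportional to $\exp(-\frac12\sum_et_eZ_e^2)$, where $Z_e$ is the increment along $e$. Then $\operatorname{Var}Z_e$ is the effective resistance between the ends of $e$. Put
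\[
\mathcal T:=\sum_{\text{spanning trees}}\ \prod_{e\in\text{tree}}t_e,\qquad Q_{ef}:=\operatorname{Cov}(Z_e,Z_f)^2 .
\]

\begin{lemma}\label{lem:laplace}
Suppose that $\operatorname{Var}Z_e=1$ for every edge $e$. Then for the Hyper-Sphere RCM, as $d\to\infty$,
\[
I(G)\sim\frac{(\pi d)^{-\ell(G)/2}}{\sqrt{\det Q}\ \prod_et_e}\ \mathcal T^{-d/2}.
\]
\end{lemma}

\begin{proof}
Write $s=s(G)$ and take the radius $R=\sqrt d$, so that $q\sim(2\pi e)^{d/2}(\pi d)^{-1/2}$. Let $Z^{(1)},\dots,Z^{(d)}$ be independent copies of $Z$, and put $Y_e=\sum_i\big(1-(Z_e^{(i)})^2\big)$. By the matrix-tree theorem, the normalising constant of $Z$ is $(2\pi)^{s/2}\mathcal T^{-1/2}$. Also $\sum_et_e=\E\sum_et_eZ_e^2=s$. Taking the $Z^{(i)}$ as the $d$ coordinates of the integration variables, we find
\[
q^sI(G)=(2\pi e)^{sd/2}\,\mathcal T^{-d/2}\ \E\Big[\exp\Big(-\tfrac12\sum_et_eY_e\Big);\ Y_e>0\text{ for all }e\Big].
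\]
The vector $Y$ is a sum of $d$ independent, identically distributed, centred vectors with covariance $2Q$. The squared distances between $s+1$ points are linear coordinates for their Gram matrix. For $d\ge s+1$ this matrix has a bounded Wishart density with exponential decay. So $Y$ has a bounded density, and $Q$ is non-singular.

By the local limit theorem \cite[Theorem 19.1]{BR76}, the density of $Y/\sqrt d$ converges uniformly to the Gaussian density. By dominated convergence, the expectation above is asymptotic to
\[
(4\pi d)^{-|E(G)|/2}(\det Q)^{-1/2}\prod_e(2/t_e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Since $\sum_et_e\operatorname{Var}Z_e=s(G)$ always holds, the constant conductance $t_e=s(G)/|E(G)|$ satisfies the hypothesis of Lemma~\ref{lem:laplace} on every edge-transitive graph. This covers three cases.
\begin{itemize}
\item For $C_n$ we have $t_e=(n-1)/n$ and $\mathcal T=1/\gamma_n$. The off-diagonal entries of $Q$ equal $(n-1)^{-2}$, so $\det Q=n^n(n-2)^{n-1}/(n-1)^{2n-1}$.
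\item For $K_4$ we have $t_e=\frac12$ and $\mathcal T=2$. Here $Q_{ef}=\frac14$ for adjacent edges and $Q_{ef}=0$ for opposite edges. The eigenvalues of $Q$ are $2,1,1,1,\frac12,\frac12$, so $\det Q=\frac12$.
\item For $\Theta_{2,2,2}$ we have $t_e=\frac23$ and $\mathcal T=12(2/3)^4=64/27$.
\end{itemize}

For $\Theta_{1,j,k}$, give the edges of the two long paths conductances $j/(j+1)$ and $k/(k+1)$, as in $C_{j+1}$ and $C_{k+1}$. Give the remaining edge $e_0$ the conductance
\[
t_{e_0}=1-\frac1{j+1}-\frac1{k+1}=\frac{jk-1}{jk}\cdot\frac j{j+1}\cdot\frac k{k+1}.
\]
Then $\operatorname{Var}Z_{e_0}=1$. Given $Z_{e_0}$, the increments along the two paths are independent, and they have the same conditional laws as in the two cycles. So all edges have variance $1$, and $Q_{ef}=Q_{ee_0}Q_{e_0f}$ for $e,f$ on different paths. The Schur complement of $Q_{e_0e_0}=1$ is therefore block diagonal, and $\det Q$ is the product of its values for the two cycles. The same holds for $\mathcal T$, because contracting an edge of effective resistance $1$ does not change $\mathcal T$. Only $\prod_et_e$ fails to factorise, by the factor $(jk-1)/(jk)$.

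Lemma~\ref{lem:laplace} now gives all the stated asymptotics. The ordering follows from
\[
\tfrac34>\tfrac{16}{27}>\tfrac9{16}>\tfrac12>\tfrac{125}{256}>\tfrac49>\tfrac{27}{64}>\tfrac{1296}{3125},
\]
together with $I(C_3)^3\asymp d^{-3/2}(27/64)^{d/2}$. In particular $\mathcal R\asymp d^{-1}(2/3)^d$, and Corollary~\ref{cor:first} gives the expansion.
\end{proof}

\subsection{Hyper-Cube Calculations}
\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The one-dimensional values for $C_3$, $C_4$, $C_5$, $C_6$, $\Theta_{1,2,2}$, $\Theta_{1,2,3}$ and $\Theta_{2,2,2}$ are
\[
\tfrac34,\quad\tfrac23,\quad\tfrac{115}{192},\quad\tfrac{11}{20},\quad\tfrac7{12},\quad\tfrac{49}{96},\quad\tfrac12
\]
respectively \cite[Appendix A]{DH25}. Choosing which of the four points is leftmost gives $r(K_4)=4\cdot2^{-3}=\frac12$. Now apply Corollary~\ref{cor:first}.
\end{proof}

\subsection{Gaussian Calculations}
\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
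The matrix-tree theorem gives $I(G)=\mathsf t(G)^{-d/2}$. In a block, each edge of a spanning tree can be exchanged for an edge outside the tree, so $\mathsf t(G)\ge s(G)+1$. Hence $\prod_i\mathsf t(G_i)>s(\bG)$ for every tuple. The sums defining $a_m$ are therefore finite, $a_2=0$, and Theorem~\ref{thm:main} with $N=M$ gives the expansion.

We now list the blocks with at most $12$ spanning trees. We have $\mathsf t(C_n)=n$ and $\mathsf t(\Theta_{a,b,c})=ab+bc+ca$. So the theta graphs on the list are $\Theta_{1,2,2}$, $\Theta_{1,2,3}$ and $\Theta_{2,2,2}$, with $8$, $11$ and $12$ spanning trees. Any other block contains a theta graph with a further path attached at two distinct vertices. If this path has an interior vertex, it at least doubles $\mathsf t$. If it is a chord, it multiplies $\mathsf t$ by one plus the effective resistance between its ends. This factor is at least $\frac43$, since the degrees are at most $3$. The only chord of $\Theta_{1,2,2}$ produces $K_4$, with $\mathsf t=16$. So the list has no other blocks.

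The tuples with $k\ge2$ that matter are $(C_3,C_3)$, of weight $2$, and $(C_3,C_4)$ and $(C_4,C_3)$, of weight $\frac{15}4$ each. By \eqref{eq:weights},
\[
a_8=\tfrac72-\tfrac72,\qquad a_9=4+2,\qquad a_{11}=5-12,\qquad a_{12}=\tfrac{11}2-\tfrac{13}6+\tfrac{15}2,
\]
and $a_m=(m-1)/2$ for the other $m$ with $3\le m\le12$.
\end{proof}

\end{document}
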